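# Do symmetry or sparse radii tame a discrete maximal function?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the Hardy–Littlewood maximal operator on $\mathbb Z^d$ that averages over the lattice points in dilates of a symmetric convex body. Its $\ell^p$ norm can grow with the dimension. We ask whether this growth disappears when the body is invariant under permutations of the coordinates, or when only dyadic radii are used.

We prove three results. (1) The largest $\ell^p$ norm over permutation-invariant bodies has order exactly $(d\log d)^{1/p}$, which proves a conjecture of Niksiński. (2) For dyadic radii and arbitrary symmetric convex bodies, the largest norm is $d^{1/(2p)}$ up to a factor $(\log d)^{1/(2p)}$, although the continuous analogue is dimension-free. (3) With both restrictions, the order is exactly $(\log d)^{1/p}$. At $p=1$ the same statements hold for the weak type $(1,1)$ constant.

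## 1 Introduction

Take a function on $\mathbb Z^d$ and a norm. Around each point, average the function over a ball, and keep the largest average over all radii. The resulting operator is bounded on $\ell^p$ for $p>1$. Our subject is how its bound depends on $d$.

On $\mathbb R^d$, the $L^2$ bound depends neither on the dimension nor on the norm. On $\mathbb Z^d$ this fails. Bourgain, Mirek, Stein and Wróbel (2019) found ellipsoids for which the $\ell^p$ norm is at least $c_p(\log d)^{1/p}$. Two features of their example suggest ways to recover a dimension-free theorem.

### 1.1 Symmetry of the Body

The ellipsoids are invariant under sign changes, but their axes have different lengths. The coordinate vectors therefore enter the growing ball one at a time, which cannot happen in a permutation-invariant body.

Niksiński (2026, Question 1.9) asks whether permutation-invariant symmetric convex bodies can nevertheless have arbitrarily large $\ell^2$ norm. He conjectures that they can.

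### 1.2 Dyadic Radii

The ellipsoid example uses $d$ radii between $1$ and $\sqrt2$, so it says nothing about the radii $2^k$. On $\mathbb R^d$ these radii behave especially well. For every symmetric convex body, the dyadic operator has a dimension-free $L^p$ bound for all $p>1$, and its weak type $(1,1)$ constant is $O(\log d)$. We know of no earlier example showing that either statement fails on $\mathbb Z^d$.

### 1.3 Summary of Results

Let $C_p(G)$ and $D_p(G)$ be the $\ell^p$ norms of the full and dyadic operators of a body $G$. For $p=1$ they denote the weak type constants. Fix $1\le p<\infty$. The implied constants below depend only on $p$.

We answer Niksiński's question and determine the order of growth (Propositions 4.1, 4.2 and 6.2):
$$
\sup_{G\text{ permutation-invariant}}C_p(G)\asymp(d\log d)^{1/p},
\qquad
\sup_{G\text{ permutation-invariant}}D_p(G)\asymp(\log d)^{1/p}.
$$
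For arbitrary symmetric convex bodies, even the dyadic operator can grow polynomially. We determine the exponent (Propositions 5.1 and 6.1):
$$
d^{1/(2p)}\lesssim\sup_G D_p(G)\lesssim(d\log d)^{1/(2p)}.
$$
We do not close the logarithmic gap in this last statement.

The lower bounds share one mechanism. At special radii, a layer of lattice points enters the ball and outnumbers everything already inside. We shape the body so that an integer linear form is concentrated, up to sign, at a prescribed value on that layer. On functions of this form, the average then dominates a fixed multiple of a translation.

The upper bounds limit how large and how frequent such layers can be, in terms of the successive minima of the body.

### 1.4 Related Work

On $\mathbb R^d$, Stein and Strömberg (1983) proved the weak type bound $O(d\log d)$ for all symmetric convex bodies. Bourgain (1986a,b) and Carbery (1986) proved dimension-free bounds for the full operator when $p>3/2$, and for the dyadic operator when $p>1$. The dyadic weak type bound $O(\log d)$ is due to Menárguez and Soria; see Naor and Tao (2010).

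Naor and Tao also derive the continuous weak type bounds from the random covering argument of Lindenstrauss (2001). Our upper bounds follow that scheme. The additional work is to handle radii at which the lattice count jumps.

The discrete theory begins with Bourgain, Mirek, Stein and Wróbel (2019). They treat cubes, give the ellipsoid example, and compare lattice counts with volumes at large radii. Niksiński (2026) studies bodies invariant under both permutations and sign changes. Hormozi, Niksiński and Wróbel (2026) obtain dimension-free estimates for the full operator of the Euclidean ball.

Our constructions use the fact that a high-dimensional lattice count can change exponentially when the center is moved. For Euclidean balls this was observed by Mazo and Odlyzko (1990).

### 1.5 Paper Organization

Section 2 fixes notation, and Section 3 reduces lower bounds to counting. Sections 4 and 5 construct the bodies. Section 6 proves the upper bounds, and Section 7 discusses what remains. The appendices prove the auxiliary lemmas.

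## 2 Model

### 2.1 Lattice balls and maximal constants

Throughout, $d\ge3$, and a *body* is a compact convex set $G=-G\subset\mathbb R^d$ with nonempty interior. Its norm is $\|\cdot\|$. Put
$$
A_t=tG\cap\mathbb Z^d,\qquad N(t)=|A_t|,\qquad
M_tf(x)=\frac1{N(t)}\sum_{y\in A_t}f(x+y).
$$
For $I\subset(0,\infty)$ and $1<p<\infty$, let $C_p(G,I)$ be the $\ell^p$ norm of $f\mapsto\sup_{t\in I}|M_tf|$. Let $C_1(G,I)$ be the least $C$ such that
$$
\Big|\Big\{\sup_{t\in I}|M_tf|>\lambda\Big\}\Big|\le \frac C\lambda\|f\|_1
$$
for all $f$ and $\lambda>0$. Thus $C_p(G)=C_p(G,(0,\infty))$ and $D_p(G)=C_p(G,2^{\mathbb Z})$. The letters $c,C$ denote positive absolute constants.

### 2.2 Preliminaries

A single radius has weak type constant at most $1$, and
$$
C_1(G,I\cup J)\le C_1(G,I)+C_1(G,J).
$$
Marcinkiewicz interpolation with the trivial $\ell^\infty$ bound gives
$$
C_p(G,I)\le2\Big(\frac p{p-1}\Big)^{1/p}C_1(G,I)^{1/p}\qquad(1<p<\infty).\tag{1}
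$$
It therefore suffices to prove upper bounds at $p=1$. We need two known facts.

**Lemma 2.1.** *If $K\subset\mathbb R^n$ is bounded, convex and symmetric, and $\Gamma$ is a lattice of rank $n$, then $|2K\cap\Gamma|\le4^n|K\cap\Gamma|$.*

*Proof.* In each class modulo $4\Gamma$ that meets $2K$, fix a point $x_0\in2K$. The map $x\mapsto(x-x_0)/4$ injects the part of that class lying in $2K$ into $K\cap\Gamma$. $\square$

**Lemma 2.2** (Lindenstrauss, 2001). *Suppose $I$ is countable and $|A_t+A_s|\le2N(t)$ whenever $s<t$ belong to $I$. Then $C_1(G,I)\le6$.*

Appendix A recalls the proof.

## 3 The Counting Problem

The following form of the standard transference argument gives all our lower bounds.

**Proposition 3.1.** *Let $\varphi:\mathbb Z^d\to\mathbb Z$ be a surjective homomorphism. Suppose there are radii $t_1,\dots,t_L\in I$ and distinct integers $s_1,\dots,s_L$ such that*
$$
|A_{t_j}\cap\varphi^{-1}(s_j)|\ge\kappa N(t_j)\qquad(1\le j\le L).
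$$
*Then $C_p(G,I)\ge\kappa L^{1/p}$ for every $1\le p<\infty$.*

*Proof.* Choose a lattice basis in which $\varphi$ is the first coordinate. Let $b$ be an integer bounding the absolute values of the other coordinates on all the sets $A_{t_j}$. For $n>b$, let $f$ be the indicator of $\{0\}\times\{-n,\dots,n\}^{d-1}$.

If $|x'|_\infty\le n-b$, then $M_{t_j}f(-s_j,x')\ge\kappa$. So the maximal function is at least $\kappa$ at $L(2n-2b+1)^{d-1}$ points, while $\|f\|_p^p=(2n+1)^{d-1}$. Let $n\to\infty$. $\square$

## 4 Permutation Invariance Is Not Enough

In this section $\varphi(x)=x_1+\dots+x_d$. The first construction already answers Niksiński's question, using only dyadic radii. The second attains the optimal order for the full operator. All maximal constants are at least $1$, so we may assume that $d$ is large.

**Proposition 4.1.** *There is a permutation-invariant body $G\subset\mathbb R^d$ with $D_p(G)\ge c(\log d)^{1/p}$ for all $1\le p<\infty$.*

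*Proof.* Let $L=\lfloor\log_8(d/4)\rfloor$, and put
$$
\Delta_j=\{y\in[0,1]^d:\varphi(y)\le8^j\},\qquad
G=\operatorname{conv}\bigcup_{j=1}^L\big(\pm2^{-j}\Delta_j\big).
$$
Fix $1\le k\le L$ and a nonzero $x\in A_{2^k}$. Write $x$ as a convex combination of one point from each set $\pm2^{k-j}\Delta_j$. Let $\alpha$ be the total weight of the terms with $j<k$, and let $z$ be their weighted sum. Then
$$
|z|_1\le2\alpha\,8^{k-1},\qquad |x-z|_\infty\le1-\alpha.
$$

Suppose $\alpha>0$. Every nonzero coordinate of $x$ satisfies $|z_i|\ge|x_i|-(1-\alpha)\ge\alpha|x_i|$. Hence $|x|_1\le n$, where $n=2\cdot8^{k-1}$.

Suppose $\alpha=0$. The points with $j>k$ have coordinates of size at most $1/2$. A nonzero integer coordinate then forces all the weight onto $\Delta_k$, or all of it onto $-\Delta_k$.

Thus $A_{2^k}\subset\Delta_k\cup(-\Delta_k)\cup\{|x|_1\le n\}$. Since $4n=8^k\le d/4$, the set $\Delta_k$ has at most $2\binom d{4n}$ lattice points. The number of lattice points with $|x|_1\le n$ is at most
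$$
2^n\binom{d+n}n\le\Big(\frac{4ed}n\Big)^n
\le\Big(\frac d{4n}\Big)^{4n}\le\binom d{4n}.
$$
So $N(2^k)\le5\binom d{4n}$. All $\binom d{4n}$ zero-one vectors with $\varphi=8^k$ lie in $A_{2^k}$. Apply Proposition 3.1 with $\kappa=1/5$. $\square$

**Proposition 4.2.** *There is a permutation-invariant body $G\subset\mathbb R^d$ with $C_p(G)\ge c(d\log d)^{1/p}$ for all $1\le p<\infty$.*

The idea is as follows. The off-center box $\{-K,\dots,K+1\}^d$ has about $e^{d/(2K)}$ times as many points as $\{-K,\dots,K\}^d$. We admit its points in order $d/K$ batches of geometrically increasing size, each with its own value of $\varphi$. One norm does this for all $K$ in a polynomial range, and the sum of $d/K$ over that range has order $d\log d$.

*Proof.* **Step 1: the norm.** Let $\mathcal K$ be the set of integers in $[d^{0.6},d^{0.9}]$. For $K\in\mathcal K$, put
$$
r_K=2K+1,\qquad J_K=\Big\lfloor\frac d{10K}\Big\rfloor,\qquad
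\sigma_K=\sum_{K'\in\mathcal K,\ K'<K}J_{K'}.
$$
The integers $\sigma_K+j$, for $K\in\mathcal K$ and $1\le j\le J_K$, are distinct and at most $d\log d$.

The functions
$$
a(x)=\max_i x_i,\qquad b(x)=-\min_i x_i,\qquad
\Phi(x)=\sum_i\max\{x_i,b(x)\}
$$
are sublinear and permutation-invariant. Define
$$
R=a+b,\qquad h=a-b,\qquad \nu=\Phi-d\,b,\qquad u_K=\varphi-\sigma_Kh,
$$
and, for a small $\varepsilon>0$,
$$
q_K=\Big(1-\frac1{r_K^2}\Big)R+\frac{2h}{r_K},\qquad
p_K=q_K+\varepsilon\max\{u_K,\ u_K+d(\nu-u_K)\}.
$$
The coefficients of $a$ and $b$ in $q_K$ are positive. For small $\varepsilon$, therefore, $p_K$ is the maximum of two functions, each a nonnegative combination of $a,b,\Phi$ plus a linear function. Hence $p_K$ is sublinear, and
$$
\|x\|=\max\Big\{|x|_\infty,\ \max_{K\in\mathcal K}p_K(x),\ \max_{K\in\mathcal K}p_K(-x)\Big\}
$$
is a permutation-invariant norm. Let $G$ be its unit ball.

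**Step 2: the lattice balls.** Fix $K$ and $1\le j\le J_K$. Write $r=r_K$, $\tau=r+1/r$ and $t=\tau+\varepsilon j$. Let
$$
S_j=\{x\in\mathbb Z^d:\ a(x)=K+1,\ b(x)=K,\ \nu(x)\le u_K(x)\le j\}.
$$
We claim that for sufficiently small $\varepsilon$, simultaneously for all $K$ and $j$,
$$
A_t\cap\{R\ge r\}=S_j\cup(-S_j).\tag{2}
$$
We may assume $t\le2K+2$. Only the finitely many lattice points with $|x|_\infty\le2K+2$ then matter, so each strict inequality below survives the perturbation by $\varepsilon$.

Let $R(x)\ge r$. By symmetry, assume $h(x)\ge0$. If $R(x)\ge r+1$, then
$$
q_K(x)\ge(r+1)(1-r^{-2})>\tau.
$$
If $R(x)=r$, then $h(x)$ is odd, and $h(x)\ge3$ again gives $q_K(x)>\tau$. These points are excluded from $A_t$.

The remaining case is $R(x)=r$ and $h(x)=1$, that is, $a(x)=K+1$ and $b(x)=K$. Here $|x|_\infty<\tau$, and
$$
q_{K'}(\pm x)=\tau-r\Big(\frac1r\mp\frac1{r_{K'}}\Big)^2.
$$
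All these values are strictly below $\tau$, except $q_K(x)=\tau$. Consequently $x\in A_t$ exactly when
$$
\max\{u_K,\ u_K+d(\nu-u_K)\}\le j.\tag{3}
$$
For such points, $\nu(x)\ge1$ is the number of coordinates equal to $K+1$. If $\nu>u_K$, the second entry in (3) equals $\nu+(d-1)(\nu-u_K)\ge d>j$. Otherwise the maximum is $u_K$. This proves (2).

**Step 3: counting.** We use the following local estimate, proved in Appendix B.

**Lemma 4.1.** *Let $d$ be large, $K\in\mathcal K$ and $d/2\le n\le d$. Let $\xi_1,\dots,\xi_n$ be independent and uniform on $\{-K,\dots,K\}$. For every integer $s$ with $|s|\le d\log d$,*
$$
\frac c{K\sqrt d}\le
\Pr\Big[\sum_i\xi_i=s,\ \min_i\xi_i=-K\Big]
\le\frac C{K\sqrt d}.
$$

Put $Z=r^d/(K\sqrt d)$ and $w_m=\binom dm r^{-m}$. Consider the points of $S_j$ with $\nu=m$ and $u_K=u$, where $1\le m\le u\le j$. Such a point has $m$ coordinates equal to $K+1$. Its other coordinates lie in $[-K,K]$, have minimum $-K$, and have sum $\sigma_K+u-m(K+1)$. This sum has absolute value at most $d\log d$. By Lemma 4.1, the number of these points lies between $cZw_m$ and $CZw_m$.

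For $1\le m\le J_K$,
$$
\frac{w_m}{w_{m-1}}=\frac{d-m+1}{m(2K+1)}\ge2.
$$
Therefore
$$
|S_j|\le CZ\sum_{1\le m\le u\le j}w_m\le4CZw_j,
\qquad
|S_j\cap\varphi^{-1}(\sigma_K+j)|\ge cZw_j.
$$

By (2), every point of $A_t$ outside $\pm S_j$ has $R\le2K$. There are at most $(4K+5)r^d$ such points, as one sees by first choosing the minimum coordinate. If $j\ge J_K/2$, then $w_j\ge2^j$ grows faster than any power of $d$, because $J_K\ge d^{0.1}/10-1$. Hence $(4K+5)r^d\le Zw_j$ for large $d$.

Thus, whenever $J_K/2\le j\le J_K$, an absolute positive fraction of $A_t$ satisfies $\varphi=\sigma_K+j$. The number of these pairs $(K,j)$ is at least $\frac12\sum_KJ_K\ge cd\log d$. Proposition 3.1 completes the proof. $\square$

## 5 Dyadic Radii Are Not Enough

We now give each radius its own block of coordinates. When that block first acquires nonzero lattice points, convexity lets us force a common coordinate $y$ to take a prescribed value on them.

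**Proposition 5.1.** *For $d\ge8$ there is a body $G\subset\mathbb R^d$ such that, for all $1\le p<\infty$,*
$$
D_p(G)\ge\tfrac19\big\lfloor\sqrt{d/8}\big\rfloor^{1/p}.
$$

*Proof.* Put $L=\lfloor\sqrt{d/8}\rfloor$, $m=5L+1$ and $\varepsilon=1/(L4^L)$. On a block $\beta=(h,x)\in\mathbb R\times\mathbb R^m$, define the norm
$$
\rho(\beta)=\max\{|h|,|2x_1-h|,\dots,|2x_m-h|\}.
$$
Its lattice points have two properties.

- The set $\{\rho\le1\}$ consists of the origin, $2^m$ points with $h=1$, and $2^m$ points with $h=-1$. Only the origin has $\rho<1$.
- For even $n$, each of the $n+1$ even values of $h$ in $[-n,n]$ contributes $(n+1)^m$ points to $\{\rho\le n\}$. So the fraction with $|h|=n$ is at most $2/(n+1)$.

Use coordinates $(y,\beta_1,\dots,\beta_L,w)$, where $\beta_j=(h_j,x_j)$ and $w$ holds any remaining coordinates. This is possible because $1+L(m+1)\le8L^2\le d$. Let $G$ be the unit ball of the norm
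$$
\max\Big\{4^{L+1}|w|_\infty,\quad \max_j4^j\rho(\beta_j),\quad
\max_j\big(4^j|h_j|+\varepsilon|y-jh_j|\big)\Big\}.
$$

Fix $1\le k\le L$. In $A_{4^k}$ we have $w=0$, and $\beta_j=0$ for $j>k$. Let $\Pi$ be the number of lattice tuples $(\beta_j)_{j<k}$ satisfying $\rho(\beta_j)\le4^{k-j}$.

If $\beta_k\ne0$, then $h_k=\pm1$, and the last term of the norm forces $y=kh_k$. If $\beta_k=0$, then $|y|\le4^k/\varepsilon$, which leaves at most $2L16^L+1\le2^m$ values of $y$. Hence
$$
N(4^k)\le3\cdot2^m\,\Pi.
$$

Among the $\Pi$ tuples, the fraction with $|h_j|=4^{k-j}$ for some $j<k$ is at most $\sum_{i\ge1}2/(4^i+1)<2/3$. Take any other tuple, any of the $2^m$ choices of $\beta_k$ with $h_k=1$, and $y=k$. For $j<k$,
$$
4^j|h_j|+\varepsilon|k-jh_j|\le4^k-4^j+2\le4^k.
$$
The constraints with $j\ge k$ hold as well. So $A_{4^k}$ contains at least $2^m\Pi/3$ points with $y=k$. Apply Proposition 3.1 with $\varphi=y$ and $\kappa=1/9$. $\square$

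## 6 Bounds on the Maximal Constants

**Proposition 6.1.** *Every body $G\subset\mathbb R^d$ satisfies $D_1(G)\le C\sqrt{d\log d}$.*

**Proposition 6.2.** *Every permutation-invariant body $G\subset\mathbb R^d$ satisfies $D_1(G)\le C\log d$ and $C_1(G)\le Cd\log d$.*

By (1), these give all the upper bounds in Section 1.3.

Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $G$, so that $\dim\operatorname{span}A_s=\#\{i:\lambda_i\le s\}$. Define
$$
n(t)=\#\{i:\ t/d^2<\lambda_i\le2t\}.
$$
At radius $t$, directions with much smaller minima behave continuously, and directions with larger minima are absent. Only the remaining $n(t)$ directions can make the lattice count jump. The first lemma makes this precise. The second shows that adding a much smaller ball enlarges $A_t$ substantially only if there is a large jump. Both are proved in Appendix C.

**Lemma 6.1.** *For every $t>0$,*
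$$
N\big((1+1/d)t\big)\le12\cdot4^{n(t)}N(t).
$$

**Lemma 6.2.** *If $0<s\le t/(4d^3)$, then*
$$
|A_t+A_s|\le N(t)+8d^3\,\frac st\,N\big((1+1/d)t\big).
$$

Combining them gives the hypothesis of Lemma 2.2.

**Corollary 6.1.** *If $t/s\ge96d^3\,4^{n(t)}$, then $|A_t+A_s|\le2N(t)$.*

*Proof of Proposition 6.1.* Fix an integer $m\ge0$ and let $q=2m+\lceil\log_2(96d^3)\rceil$. Split the integers $k$ with $n(2^k)\le m$ into residue classes modulo $q$. By Corollary 6.1 and Lemma 2.2, the radii $2^k$ in each class have weak type constant at most $6$. Treating the other radii one at a time gives
$$
D_1(G)\le\#\{k:n(2^k)>m\}+12m+C\log d.\tag{4}
$$
The index $i$ is counted in $n(t)$ exactly when $t\in[\lambda_i/2,\,d^2\lambda_i)$. Hence
$$
\sum_{k\in\mathbb Z}n(2^k)\le d(2\log_2d+2).
$$
The first term in (4) is therefore at most $Cd\log d/(m+1)$. Take $m=\lceil\sqrt{d\log d}\,\rceil$. $\square$

*Proof of Proposition 6.2.* Put $\alpha=\|e_1-e_2\|$. The vectors $e_1-e_i$ show that $\lambda_{d-1}\le\alpha$.

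If a lattice vector $x$ has $x_i\ne x_j$, subtract from it the vector obtained by swapping these two coordinates. The difference is a nonzero integer multiple of $e_i-e_j$, so $\|x\|\ge\alpha/2$. Thus $\lambda_2\ge\alpha/2$, and every successive minimum lies in
$$
\{\lambda_1\}\cup[\alpha/2,\alpha]\cup\{\lambda_d\}.
$$
Call an interval $[2^k,2^{k+1}]$ *irregular* if $n(t)>0$ somewhere on it, and *regular* otherwise. There are $O(\log d)$ irregular intervals. Taking $m=0$ in (4) proves $D_1(G)\le C\log d$.

For the full operator, first consider one irregular interval. By Lemma 2.1, $\lfloor\log_2N(t)\rfloor$ takes at most $2d+1$ values on it. For each value, the corresponding averages of $|f|$ are at most twice the average over the largest of the corresponding sets $A_t$. The interval therefore has weak type constant at most $2(2d+1)$. All irregular intervals together contribute $O(d\log d)$.

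On the regular intervals use the grid $t_j=2^{j/d}$. Since $2^{1/d}\le1+1/d$, Lemma 6.1 gives
$$
M_t|f|\le12M_{t_j}|f|\qquad(t_{j-1}\le t\le t_j).
$$
Split the grid points in regular intervals according to $j$ modulo $\lceil d\log_2(96d^3)\rceil$. Corollary 6.1 and Lemma 2.2 apply to each class. These intervals also contribute $O(d\log d)$. $\square$

## 7 Discussion

### 7.1 Conclusions

Neither permutation invariance nor dyadic radii give a dimension-free discrete maximal inequality, even when imposed together. In each setting the large norms persist for every finite $p$. Up to the stated gap, interpolation from the weak type bound is already optimal.

### 7.2 Why the dyadic exponent is one half

In Section 5, a coordinate that is available at the first radius has exponentially many possible values $L$ doublings later. A layer on which it is fixed must make up this loss, and we use order $L$ new dimensions to do so. Repeating this at $L$ radii costs order $L^2$ dimensions. Inequality (4) is the converse trade-off.

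### 7.3 Future Work

The remaining gap is whether $\sup_GD_1(G)$ has order $\sqrt d$. The logarithm in our upper bound arises because each successive minimum is charged to order $\log d$ dyadic radii. A version of Lemma 6.1 with total charge $O(d)$ would remove it.

## A Proof of Lemma 2.2

It suffices to treat finitely many radii $t_1<\dots<t_L$, a function $f\ge0$, and the level $1$. Write $B_j=A_{t_j}$ and $E_j=\{M_{t_j}f>1\}$. Each $E_j$ is finite.

Select balls at random, in the order $j=L,\dots,1$. At stage $j$, let $E_j'$ consist of those $x\in E_j$ for which $x+B_j$ misses all balls selected at earlier stages. Independently for each $x\in E_j'$, select a Poisson number of copies of $x+B_j$, with mean $1/|B_j|$.

Let $X$ be the total size of the selected balls, counted with multiplicity. Then $\mathbb EX=\sum_j\mathbb E|E_j'|$. Every point of $E_j\setminus E_j'$ lies in $y+B_i+B_{i-1}$ for some selected ball $y+B_i$ with $i>j$. The hypothesis gives
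$$
\Big|\bigcup_jE_j\Big|\le\sum_j|E_j'|+2X,
\qquad\text{so}\qquad
\Big|\bigcup_jE_j\Big|\le3\,\mathbb EX.
$$

Let $m(z)$ count the selected balls containing $z$. Given the earlier stages, the contribution of stage $j$ is Poisson with some mean $\theta_j\le1$. It is nonzero with conditional probability at least $\theta_j/2$. At most one stage can contribute, so $\mathbb Em(z)=\sum_j\mathbb E\theta_j\le2$.

The average of $f$ on each selected ball exceeds $1$. Thus $\mathbb EX\le\sum_zf(z)\,\mathbb Em(z)\le2\|f\|_1$. $\square$

## B Proof of Lemma 4.1

Let $T=\sum_i\xi_i$. The characteristic function of one summand is
$$
\chi(\theta)=\frac{\sin((2K+1)\theta/2)}{(2K+1)\sin(\theta/2)}.
$$
For $|\theta|\le\pi/(2K)$,
$$
1-\chi(\theta)^2=\mathbb E\big[1-\cos\theta(\xi_1-\xi_2)\big]\ge cK^2\theta^2.
$$
For $\pi/(2K)\le|\theta|\le\pi$, we have $|\chi(\theta)|\le[(2K+1)\sin(\pi/(4K))]^{-1}\le3/4$. Since $K\le d$ and $n\ge d/2$, Fourier inversion gives
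$$
\Pr[T=s]\le\frac C{K\sqrt d},\qquad
\big|\Pr[T=s]-\Pr[T=0]\big|\le\frac{C|s|}{K^2d}.
$$

The law of $T$ is symmetric and unimodal, with variance at most $K^2d$. By Chebyshev's inequality, $\Pr[T=0]\ge c/(K\sqrt d)$. Moreover $|s|/(K\sqrt d)\le d^{-0.1}\log d\to0$. So the same lower bound, with a smaller $c$, holds at $s$.

Finally, the probability that no summand equals $-K$ is at most $\exp(-d^{0.1}/6)$. This is negligible compared with $1/(K\sqrt d)$. $\square$

## C Proofs of Lemmas 6.1 and 6.2

For $s>0$, let $V=\operatorname{span}A_s$. A basis of $V$ chosen from $A_s$ generates a centered parallelepiped contained in $(ds/2)G$. This parallelepiped contains a measurable fundamental domain $Q$ for $\mathbb Z^d\cap V$.

Normalize volume on $V$ and its translates so that $\operatorname{vol}Q=1$. If $V=\{0\}$, use counting measure. On a coset $H=z+V$ with $z\in\mathbb Z^d$, the lattice translates of $Q$ form a tiling. Hence, for bounded measurable $S\subset H$,
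$$
|S\cap\mathbb Z^d|=\operatorname{vol}\big((S\cap\mathbb Z^d)+Q\big),
\qquad
\operatorname{vol}S\le|(S-Q)\cap\mathbb Z^d|.\tag{5}
$$

*Proof of Lemma 6.1.* Take $s=t/d^2$, so that $Q\subset(t/(2d))G$. Let $W=\operatorname{span}A_{2t}$, and let $\pi:W\to W/V$ be the quotient map. Then $\Gamma=\pi(\mathbb Z^d\cap W)$ is a lattice of rank $n(t)$. Define
$$
g(y)=\operatorname{vol}(G\cap\pi^{-1}y),\qquad
\Sigma(r)=r^{\dim V}\sum_{y\in\Gamma}g(y/r).
$$
Thus $\Sigma(r)$ is the total volume of the sections of $rG$ by the lattice cosets of $V$ in $W$.

Put $r_0=(1-\frac1{2d})t$ and $r_1=(1+\frac3{2d})t$. Since $A_{(1+1/d)t}\subset W$, summing (5) over cosets gives
$$
N((1+1/d)t)\le\Sigma(r_1),\qquad \Sigma(r_0)\le N(t).
$$
For $d\ge3$, we have $r_1/r_0\le2$ and $(r_1/r_0)^d\le e^{12/5}<12$.

By the Brunn–Minkowski inequality, the sets $\{g>u\}$ are convex. They are also bounded and symmetric. Apply Lemma 2.1 to their dilates by $r_0$ and integrate over $u>0$ to obtain
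$$
\sum_{y\in\Gamma}g(y/r_1)\le4^{n(t)}\sum_{y\in\Gamma}g(y/r_0).
$$
Therefore $\Sigma(r_1)\le12\cdot4^{n(t)}\Sigma(r_0)$. $\square$

*Proof of Lemma 6.2.* We may assume that $V=\operatorname{span}A_s$ has dimension $v\ge1$. By Auerbach's lemma, $V$ has a basis $w_1,\dots,w_v$ of norm-one vectors with $G\cap V\subset\sum_i[-w_i,w_i]$. Put
$$
\rho=ds,\qquad I_i=[-\rho w_i,\rho w_i],\qquad P=I_1+\dots+I_v.
$$
Then $A_s+Q\subset P$, $-Q\subset P$ and $P\subset d\rho G$.

Fix a lattice coset $H$ of $V$ that meets $A_t$, and let $S=tG\cap H$. Write $S\ominus P=\{x:x+P\subset S\}$. By (5),
$$
|(A_t+A_s)\cap H|-|A_t\cap H|
\le\operatorname{vol}(S+P)-\operatorname{vol}(S\ominus P).\tag{6}
$$

For a compact convex set $E\subset H$, let $a_i(E)$ be the measure of its projection along $w_i$, normalized so that
$$
\operatorname{vol}(E+[0,\ell]w_i)=\operatorname{vol}E+\ell\,a_i(E).
$$
This quantity is monotone in $E$. Working on lines parallel to $w_i$, we see that both $E+I_i$ and $E\ominus I_i$ differ from $E$ in volume by at most $2\rho\,a_i(E)$.

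Add or remove the segments $I_i$ one at a time. All intermediate sets are convex and lie in $S+P$. So the right side of (6) is at most $4\rho\sum_ia_i(S+P)$.

Take $\ell=t/(2d)$. The assumption on $s$ gives $(d+1)\rho\le t/(2d)$. Hence $S+P+[0,\ell]w_i-Q\subset(1+1/d)tG$, and (5) yields
$$
\ell\,a_i(S+P)\le\operatorname{vol}(S+P+[0,\ell]w_i)\le|A_{(1+1/d)t}\cap H|.
$$
The left side of (6) is therefore at most
$$
\frac{4\rho d}{\ell}\,|A_{(1+1/d)t}\cap H|
=8d^3\,\frac st\,|A_{(1+1/d)t}\cap H|.
$$
Sum over the cosets meeting $A_t$, which contain all of $A_t+A_s$. $\square$
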